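\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\vac}{\mathbf 1}
\newcommand{\tp}{\mathrm{top}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Modules for the Bershadsky--Polyakov algebra]{A short classification of irreducible modules for the Bershadsky--Polyakov algebra at levels $-5/3$, $-9/4$, $-1$ and $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Adamovi\'c--Kontrec classification of irreducible modules in the category $\mathcal O$ for the simple Bershadsky--Polyakov algebra $\W_k$ at $k=-5/3,-9/4,-1,0$. We also recover their $2$-dimensional indecomposable module for the Zhu algebra of $\W_0$. The proof uses neither free field realizations nor quantum Hamiltonian reduction. Both fractional levels are governed by one relation with four terms, and all modules are obtained from the vacuum module.
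\end{abstract}

\maketitle

\section{Introduction}

The Bershadsky--Polyakov algebra $\W^k$ is the affine $\W$-algebra attached to $sl_3$ and a minimal nilpotent element \cite{Ber,Pol,KW}. Its irreducible modules in the category $\mathcal O$ are the highest weight modules $L(x,y)$, $(x,y)\in\C^2$. The classification problem asks which of them are modules for the simple quotient $\W_k$.

\begin{itemize}
\item T. Arakawa \cite{A} solved the problem for $k+3/2\in\Z_{\ge0}$. His paper brought Smith algebras \cite{S} and spectral flow to bear on it.

\item D. Adamovi\'c and A. Kontrec \cite{AK1} solved it for $k=-5/3,-9/4,-1,0$. They later treated all positive integer levels \cite{AK2}.

\item Z. Fehily, K. Kawasetsu and D. Ridout \cite{FKR} solved it for all nonintegral admissible levels. Adamovi\'c, Kawasetsu and Ridout \cite{AKR1,AKR2} gave a simpler proof at nondegenerate levels, which include $-5/3$ and $-9/4$.

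\item The algebras $\W_{-9/4}$ and $\W_{-5/3}$ are, respectively, a $\mathcal B_p$-algebra and a cyclic orbifold of the Weyl vertex algebra. These families are studied by tensor categorical methods in \cite{CMY}.
\end{itemize}

The existing proofs at the fractional levels are of two kinds. In \cite{AK1}, a singular vector is computed for each level and projected to two Zhu algebras. The surviving modules are then constructed in a free field realization, again one for each level. The other proofs transfer a classification from a different vertex algebra. The proof in \cite{FKR} starts from the admissible $\widehat{sl}_3$-modules and needs a surjectivity theorem for quantum Hamiltonian reduction. The proof in \cite{AKR2} embeds $\W_k$ into the tensor product of the simple Zamolodchikov algebra and a half-lattice vertex algebra, and then uses string functions and a comparison of maximal ideals.

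In this paper we work inside $\W_k$ and prove the following result of \cite{AK1}.

\begin{theorem}\label{main}
\leavevmode
\begin{itemize}
\item[(1)] Let $k=-5/3$ or $k=-9/4$. Then $L(x,y)$ is a $\W_k$-module if and only if $(x,y)\in\mathcal S_k\cup\widetilde{\mathcal S}_k$, where
\begin{align*}
\mathcal S_{-5/3}&=\{(0,0),(-\tfrac19,0),(\tfrac13,\tfrac13),(-\tfrac49,\tfrac13),(-\tfrac13,\tfrac23),(-\tfrac79,\tfrac23)\},\\
\widetilde{\mathcal S}_{-5/3}&=\{(\tfrac19,-\tfrac19),(\tfrac49,-\tfrac19),(\tfrac79,-\tfrac19)\},\\
\mathcal S_{-9/4}&=\{(0,0),(-\tfrac12,0),(-\tfrac14,-\tfrac14)\},\\
\widetilde{\mathcal S}_{-9/4}&=\{(0,-\tfrac12),(\tfrac14,-\tfrac12),(\tfrac12,-\tfrac12)\}.
\end{align*}
The ordinary modules among these are the ones with $(x,y)\in\mathcal S_k$.
\item[(2)] $L(x,y)$ is a $\W_{-1}$-module if and only if $y=\frac32x^2-\frac12x$.
\item[(3)] $L(x,y)$ is a $\W_0$-module if and only if $y=x^2-x$ or $y=x^2$. We have $\dim L(x,x^2-x)_\tp=1$ for all $x$, and $\dim L(x,x^2)_\tp=2$ for $x\neq0$.
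\item[(4)] There is a $\Z_{\ge0}$-graded $\W_0$-module whose top level is a $2$-dimensional, reducible and indecomposable module for the Zhu algebra, and hence for the Smith algebra $R(g)$.
\end{itemize}
The modules in (2) and (3) are all ordinary.
\end{theorem}

The main new step is to use the Virasoro vector $T+\frac32DJ$, for which $G^+$ has weight $0$ and $G^-$ has weight $3$. Its central charge equals $2$ exactly when $k=-5/3$ or $k=-9/4$. At these levels a vector $u$ of weight $2$, with four terms and not involving $G^-$, vanishes in $\W_k$ (Lemma \ref{null}). The first two coefficients of its field leave only three candidates with infinite-dimensional top level. One of them is a spectral flow of the vacuum module, and a polynomial identity gives the other two. Spectral flow then produces the whole list.

Several of our tools come from earlier work, although we prove them here. Lemmas \ref{top} and \ref{flow} restate computations from \cite[Section 2]{A} in coordinates which are, up to an affine change of variables, the $sl_3$-weights used in \cite{A,FKR}. The reduction to infinite-dimensional top levels appears in \cite{AKR2}. The family in the proof of Proposition \ref{infinite} is a coherent family in the sense of \cite{M}, as used in \cite{FKR}. At integer levels we follow the continuation argument of \cite{AK2}, and we get the nilpotence of $G^+$ by the argument that \cite{A} uses at half-integer levels. Our addition there is to continue modules instead of highest weights. Part (4) then follows together with part (3), and no lattice construction is needed.

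We do not reprove the realizations in \cite{AK1}, or the construction given there of modules outside the category $\mathcal O$.

\subsection*{Setup}
\begin{itemize}
\item We assume $k\ne-3$ and put $K=k+3$, $q=k+2$, $\kappa=(2k+3)/3$.
\item $D$ denotes the translation operator.
\item $J(n)$, $L(n)$, $G^\pm(n)$ are modes with respect to $\overline\omega=T+\frac12DJ$.
\item $J_n$, $L_n$, $E_n$, $F_n$ are modes with respect to $T+\frac32DJ$. They occur only in Section \ref{fractional}.
\item $L[a,b]$ is the module $L(x,y)$ written in the coordinates \eqref{ab}.
\end{itemize}

\section{Preliminaries}

The standard facts recalled in this section are the only results on vertex algebras that we quote.

\subsection{Zhu algebra}

Let $V$ be a $\Z_{\ge0}$-graded vertex operator algebra with a set of homogeneous strong generators. The classes of these generators generate the Zhu algebra $A(V)$ (see e.g. \cite[Lemma 3.4]{Lin}). We need two results from \cite[Section 2]{Z}.
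\begin{itemize}
\item[(Z1)] If $M=\bigoplus_{n\ge0}M(n)$ is a $\Z_{\ge0}$-graded $V$-module with $M(0)\neq0$, then $A(V)$ acts on $M_\tp=M(0)$ by zero modes. If $M$ is irreducible, so is $M_\tp$.
\item[(Z2)] Every $A(V)$-module is the top level of a $\Z_{\ge0}$-graded $V$-module.
\end{itemize}
We also use the Poincar\'e--Birkhoff--Witt spanning property.
\begin{itemize}
\item[(P)] If a vector $w$ of a $V$-module is killed by all positive modes of the generators, then the submodule it generates is spanned by ordered monomials in their nonpositive modes applied to $w$.
\end{itemize}

\subsection{The Bershadsky--Polyakov algebra}

\begin{definition}
The vertex algebra $\W^k$ is freely generated by a Virasoro field $T$ of central charge $c_k=-(2k+3)(3k+1)/K$ and by primary fields $J,G^+,G^-$ of weights $1,\frac32,\frac32$, subject to
\begin{gather*}
J(z)J(w)\sim\frac{\kappa}{(z-w)^2},\qquad J(z)G^\pm(w)\sim\pm\frac{G^\pm(w)}{z-w},\qquad G^\pm(z)G^\pm(w)\sim0,\\
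\begin{aligned}
G^+(z)G^-(w)\sim{}&\frac{(k+1)(2k+3)}{(z-w)^3}+\frac{3(k+1)J(w)}{(z-w)^2}\\
&+\frac{3\,{:}J(w)^2{:}+\frac32(k+1)DJ(w)-KT(w)}{z-w}.
\end{aligned}
\end{gather*}
\end{definition}

Gradings, top levels and Zhu algebras refer to $\overline\omega$. The fields of $J,\overline\omega,G^+,G^-$ then have weights $1,2,1,2$, and their modes $J(n),L(n),G^+(n),G^-(n)$ lower the degree by $n$.

A highest weight vector of weight $(x,y)$ is a nonzero vector $v$, killed by all positive modes and by $G^-(0)$, such that $J(0)v=xv$ and $L(0)v=yv$. For each $(x,y)\in\C^2$ there is a unique irreducible $\W^k$-module $L(x,y)$ containing such a vector \cite{KW,A}. In particular $\W_k=L(0,0)$. By (P), the module $L(x,y)$ is ordinary, that is, has finite-dimensional $L(0)$-eigenspaces, if and only if its top level is finite-dimensional.

\subsection{Spectral flow}

Li's operator $\Delta(-J,z)$ \cite{Li} turns a weak $\W^k$-module $M$ into a weak module $\psi(M)$ on the same space. The modes $G^+(n)$, $G^-(n)$, $J(n)$, $L(n)$ act on $\psi(M)$ as
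\begin{equation}\label{psi}
G^+(n-1),\qquad G^-(n+1),\qquad J(n)-\kappa\delta_{n,0},\qquad L(n)-J(n)+\kappa\delta_{n,0},
\end{equation}
respectively (see \cite[Section 2]{AKR1}). The operation $\psi$ is invertible and preserves irreducibility. Moreover, $\psi(M)$ is a $\W_k$-module if and only if $M$ is.

\section{Smith algebra and highest weight modules}

\subsection{Top levels and their spectral flow}

The operator product expansions give $[G^+(0),G^-(0)]=3\,{:}J^2{:}(0)-(2k+3)J(0)-KL(0)$. Hence, on the top level of any $\Z_{\ge0}$-graded module, the operators
\[
E=G^+(0),\qquad F=-G^-(0),\qquad X=J(0),\qquad Y=L(0)
\]
satisfy
\begin{equation}\label{smith}
[X,E]=E,\qquad [X,F]=-F,\qquad [E,F]=g(X,Y),\qquad Y\text{ is central},
\end{equation}
where $g(x,y)=-3x^2+(2k+3)x+Ky$. These relations define the Smith algebra $R(g)$. We also write $E,F,X,Y$ for the corresponding generators of $A(\W_k)$.

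To a weight $(x,y)$ we attach the unordered pair of complex numbers $a,b$ with
\begin{equation}\label{ab}
a+b=K-3x,\qquad (1-a)(1-b)=-g(x,y),
\end{equation}
and we write $L[a,b]=L[b,a]=L(x,y)$. This is a bijection, with inverse
\begin{equation}\label{xy}
3x=K-a-b,\qquad 3Ky=a^2-ab+b^2-K^2+3K-3.
\end{equation}
Comparing coefficients in $n$, we see that the cubic $f(n)=n(n-a)(n-b)$ satisfies
\begin{equation}\label{diff}
f(n+1)-f(n)=-g(x+n,y).
\end{equation}

\begin{lemma}\label{top}
Let $v$ be the highest weight vector of $L[a,b]$, and put $v_n=E^nv$. Then
\begin{equation}\label{action}
Ev_n=v_{n+1},\quad Fv_n=n(n-a)(n-b)v_{n-1},\quad Xv_n=(x+n)v_n,\quad Yv_n=yv_n.
\end{equation}
Let $d$ be the least positive integer among $a,b$, with $d=\infty$ if there is none. Then the $v_n$ with $0\le n<d$ form a basis of $L[a,b]_\tp$.
\end{lemma}

\begin{proof}
The formulas follow from \eqref{smith} and \eqref{diff} by induction. By (Z1), the $v_n$ span the top level. For $n<d$ the vector $F^nv_n$ is a nonzero multiple of $v$, so $v_n\ne0$. If $d$ is finite, the $v_n$ with $n\ge d$ span a proper submodule of the top level, so they vanish.
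\end{proof}

\begin{lemma}\label{flow}
If $\dim L[d,b]_\tp=d$, then $\psi(L[d,b])\cong L[K-d,\,K-d+b]$.
\end{lemma}

\begin{proof}
The vector $v_{d-1}$ is killed by $G^+(0)$ and by all positive modes. By \eqref{psi}, it is a highest weight vector of $\psi(L[d,b])$, of weight
\[
x'=x+d-1-\kappa=\tfrac13(2d-b-K),\qquad y'=y-x'.
\]
The pair $a'=K-d$, $b'=K-d+b$ satisfies $K-a'-b'=3x'$ and
\[
(a'^2-a'b'+b'^2)-(d^2-db+b^2)=K(K-2d+b)=3K(y'-y).
\]
So it corresponds to $(x',y')$ under \eqref{xy}.
\end{proof}

For the vacuum module we obtain
\begin{equation}\label{vacuum}
\W_k=L[1,q],\qquad \psi(\W_k)\cong L[q,2q].
\end{equation}
In $\psi(\W_k)$, the vector $v_n$ is the element $G^+(-1)^n\vac$ of $\W_k$.

\subsection{Modules for the Zhu algebra $A(\W_k)$}

The next lemma takes the place of all explicit realizations.

\begin{lemma}\label{cont}
\leavevmode
\begin{itemize}
\item[(1)] If an $A(\W_k)$-module contains $w\ne0$ with $Fw=0$, $Xw=xw$ and $Yw=yw$, then $L(x,y)$ is a $\W_k$-module.
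\item[(2)] Let $E,F,X,Y$ act on a vector space $U$ by matrices whose entries are polynomials in $t$, with finitely many nonzero entries in each column. If a fixed vector $w\in U$ generates an $A(\W_k)$-module for infinitely many values of $t$, then it does so for all $t\in\C$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By (Z2), $w$ is a highest weight vector in some $\W_k$-module. The submodule it generates has $L(x,y)$ as a quotient.

(2) Let $I$ be the kernel of the surjection from the free algebra $\C\langle E,F,X,Y\rangle$ onto $A(\W_k)$. Since $I$ is a two-sided ideal, $w$ generates an $A(\W_k)$-module exactly when $Iw=0$. For each $r\in I$, the coordinates of $rw$ are polynomials in $t$ with infinitely many zeros, so they vanish identically.
\end{proof}

\section{Classification of irreducible modules for $k=-5/3$ and $k=-9/4$}\label{fractional}

In this section $k$ is $-5/3$ or $-9/4$. Thus $(K,q)$ is $(\frac43,\frac13)$ or $(\frac34,-\frac14)$, and none of $K,2K,q,2q$ is an integer.

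\subsection{A singular vector of weight two}

Define modes by
\begin{gather*}
G^+(z)=\sum_nE_nz^{-n},\qquad -G^-(z)=\sum_nF_nz^{-n-3},\qquad J(z)=\sum_nJ_nz^{-n-1},\\
T(z)+\tfrac32DJ(z)=\sum_nL_nz^{-n-2}.
\end{gather*}
By \eqref{psi}, the modes $G^+(n)$, $-G^-(n)$, $J(n)$, $L(n)$ of a module $\psi(N)$ are the operators
\begin{equation}\label{dict}
E_n,\qquad F_n,\qquad J_n-\kappa\delta_{n,0},\qquad L_n+nJ_n+\kappa\delta_{n,0}
\end{equation}
of $N$. The $L_n$ satisfy the Virasoro relations with central charge
\begin{equation}\label{cc}
c_k-27\kappa=2-\frac{2(3k+5)(4k+9)}{k+3}=2.
\end{equation}
The other operator product expansions give
\begin{gather*}
[E_m,E_n]=0,\qquad [J_m,E_n]=E_{m+n},\qquad [L_m,E_n]=-(m+n)E_{m+n},\\
[J_m,F_n]=-F_{m+n},\qquad [L_m,F_n]=(2m-n)F_{m+n},\\
[J_m,J_n]=\kappa m\delta_{m+n,0},\qquad [L_m,J_n]=-nJ_{m+n}-\tfrac32\kappa m(m+1)\delta_{m+n,0},
\end{gather*}
and
\begin{equation}\label{FE}
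\begin{split}
[F_n,E_m]={}&3\,{:}J^2{:}_{m+n}-KL_{m+n}-3\bigl(q(n+2)+m-1\bigr)J_{m+n}\\
&+\tfrac12(q-1)(2q-1)(m-1)(m-2)\delta_{m+n,0}.
\end{split}
\end{equation}
The algebra $\W_k$ is spanned by monomials in $E_{-n}$, $J_{-n-1}$, $L_{-n-2}$, $F_{-n-3}$ ($n\ge0$) applied to $\vac$, and all other modes kill $\vac$. By \eqref{vacuum} and Lemma \ref{top}, we have $E_0^n\vac\ne0$ for all $n$.

\begin{lemma}\label{null}
The following vector is zero in $\W_k$:
\[
u=\bigl(E_0^2L_{-2}-E_0E_{-1}J_{-1}-(3\kappa+1)E_0E_{-2}+(2\kappa+1)E_{-1}^2\bigr)\vac.
\]
\end{lemma}

\begin{proof}
Put $r=E_0E_{-1}\vac$ and $s=E_0^2J_{-1}\vac$. The commutation relations give the following action on the four terms of $u$. The value \eqref{cc} enters only in the first entry of the last row.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 & E_0^2L_{-2}\vac & E_0E_{-1}J_{-1}\vac & E_0E_{-2}\vac & E_{-1}^2\vac\\ \hline
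E_1 & -E_0r & -E_0r & 0 & 0\\
J_1 & s-2r & s+(\kappa-1)r & r & 2r\\
L_1 & 2r & (1-3\kappa)r & r & 0\\
L_2 & E_0^2\vac & E_0^2\vac & 0 & 0
\end{array}
\]
So $E_1,J_1,L_1,L_2$ kill $u$. Taking commutators, we find that $E_n,J_n,L_n$ kill $u$ for all $n\ge1$.

The vector $F_1u$ has eigenvalue $1$ for both $L_0$ and $J_0$. Hence
\[
F_1u=\alpha E_0J_{-1}\vac+\beta E_{-1}\vac
\]
for some $\alpha,\beta\in\C$. By \eqref{FE}, the commutator $[F_1,E_1]$ kills $u$. Therefore $0=E_1F_1u=-\alpha E_0^2\vac$, and $\alpha=0$. Next, $L_1+J_1$ commutes with $F_1$. Therefore $0=(L_1+J_1)F_1u=\beta E_0\vac$, and $\beta=0$. Thus $F_1u=0$, and $[J_1,F_n]=-F_{n+1}$ gives $F_nu=0$ for all $n\ge1$.

By \eqref{dict}, $u$ is a vector of degree $2$ in the irreducible module $\psi(\W_k)$, and it is killed by all positive modes. By (P) it generates a proper submodule, so $u=0$.
\end{proof}

\begin{remark}
For $k=-5/3$, reordering shows that $44u$ is the vector $G^+(0)^2\overline\Omega_4$ which is derived in \cite[Appendix B]{AK1} from a singular vector with thirteen terms. The quantity $-2(3k+5)(4k+9)/(k+3)$ in \eqref{cc} is the central charge of the Zamolodchikov algebra used in \cite{AKR1,AKR2}. Neither observation is needed below.
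\end{remark}

\subsection{Modules with infinite-dimensional top level}

Put $p(t)=t(t-q)(t-2q)$. Then
\[
p(t+1)-p(t)=3t^2-3(2q-1)t+(q-1)(2q-1)=-g(t-\kappa,\kappa).
\]
Comparing with \eqref{diff}, we get
\begin{equation}\label{cubic}
n(n-a)(n-b)=p(j+n)-p(j)\qquad\text{if }(x,y)=(j-\kappa,\kappa).
\end{equation}

\begin{proposition}\label{infinite}
The $\W_k$-modules $L(x,y)$ with infinite-dimensional top level are exactly the modules $L(j-\kappa,\kappa)$ with $j=0,q,2q$. They are
\[
L[q,2q],\qquad L[-q,q],\qquad L[-2q,-q].
\]
\end{proposition}

\begin{proof}
The two lists agree by \eqref{cubic}. Their members have infinite-dimensional top levels by Lemma \ref{top}.

Let $L(x,y)=\psi(N)$ be a $\W_k$-module with infinite-dimensional top level, and put $j=x+\kappa$. We compute in the $\W_k$-module $N$. By \eqref{dict}, the nonzero vectors $v_n=E_0^nv$ are killed by $E_m,F_m,J_m,L_m$ for $m\geq1$, and
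\[
J_0v_n=(j+n)v_n,\qquad L_0v_n=(y-\kappa)v_n.
\]
Let $e(z)=E_0+E_{-1}z+\cdots$ be the regular part of $G^+(z)$. The singular part kills $v$. So the normally ordered field of $u$, which is zero by Lemma \ref{null}, acts on $v$ as
\[
0=u(z)v=e(z)^2\sum_{n\le0}L_nv\,z^{-n-2}-e(z)e'(z)\sum_{n\le0}J_nv\,z^{-n-1}+(\text{a power series in }z).
\]
The coefficient of $z^{-2}$ is $(y-\kappa)v_2$, so $y=\kappa$. The coefficient of $z^{-1}$ then gives $E_0^2L_{-1}v=jE_0E_{-1}v$. Since $[L_{-1},E_0]=E_{-1}$, this reads
\[
L_{-1}v_2=(j+2)E_{-1}v_1.
\]
Apply $F_1$ to both sides. We have $[F_1,L_{-1}]=3F_0$, and \eqref{FE} gives
\[
[F_1,E_{-1}]v_1=3(j+2-q)(j+2-2q)v_1.
\]
Hence $F_0v_2=p(j+2)v_1$. On the other hand, $F_0v_2=(p(j+2)-p(j))v_1$ by \eqref{action} and \eqref{cubic}. Therefore $p(j)=0$, that is, $j\in\{0,q,2q\}$.

For the converse, consider the space with basis $w_n$, $n\in\Z$, and the operators
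\[
Ew_n=w_{n+1},\quad Fw_n=p(t+n)w_{n-1},\quad Xw_n=(t+n-\kappa)w_n,\quad Yw_n=\kappa w_n.
\]
If $t\in\Z_{\ge0}$, the $w_n$ with $n\ge-t$ span a copy of $L[q,2q]_\tp=\psi(\W_k)_\tp$, so $w_0$ generates an $A(\W_k)$-module. By Lemma \ref{cont}(2), it does so for every $t$. If $p(t)=0$, then $Fw_0=0$, and Lemma \ref{cont}(1) shows that $L(t-\kappa,\kappa)$ is a $\W_k$-module.
\end{proof}

\subsection{Irreducible modules in the category $\mathcal O$}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We first show that every $L(x,y)$ reaches a module with infinite-dimensional top level after at most two applications of $\psi$. Suppose that the top levels of $L[d,b]$ and $\psi(L[d,b])\cong L[K-d,K-d+b]$ have finite dimensions $d$ and $d'$. Since $K\notin\Z$, Lemma \ref{top} forces $d'=K-d+b$. By Lemma \ref{flow},
\[
\psi^2(L[d,b])\cong L[K-d',\,2K-d-d'].
\]
Neither entry is an integer, so this module has infinite-dimensional top level.

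Recall that $M$ is a $\W_k$-module if and only if $\psi(M)$ is. It therefore remains to run Lemma \ref{flow} backwards from the three modules of Proposition \ref{infinite}. A step back from $L[a',b']$ requires an entry, say $a'$, such that $d=K-a'$ is a positive integer. It leads to $L[d,b'-a']$, provided that this module has top level of dimension $d$. The complete result is given below, with arrows denoting $\psi$. The right-hand side lists the same modules by their weights $(x,y)$, computed from \eqref{xy}.

For $k=-5/3$:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{r|r}
L[1,\frac23]\to L[1,\frac13]\to L[\frac13,\frac23] & (-\frac19,0)\to(0,0)\to(\frac19,-\frac19)\\
L[2,\frac53]\to L[1,-\frac23]\to L[-\frac13,\frac13] & (-\frac79,\frac23)\to(\frac13,\frac13)\to(\frac49,-\frac19)\\
L[1,\frac53]\to L[2,\frac13]\to L[-\frac23,-\frac13] & (-\frac49,\frac13)\to(-\frac13,\frac23)\to(\frac79,-\frac19)
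\end{array}
\]

For $k=-9/4$:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{r|r}
L[1,\frac54]\to L[1,-\frac14]\to L[-\frac14,-\frac12] & (-\frac12,0)\to(0,0)\to(\frac12,-\frac12)\\
L[1,\frac12]\to L[\frac14,-\frac14] & (-\frac14,-\frac14)\to(\frac14,-\frac12)\\
L[\frac12,\frac14] & (0,-\frac12)
\end{array}
\]
The last weights in the rows form $\widetilde{\mathcal S}_k$. The others form $\mathcal S_k$, and their modules have finite-dimensional top levels.
\end{proof}

\section{Irreducible $\W_k$-modules for integer levels}

It costs nothing more to treat all integers $k\ge-1$, so that $q=K-1$ is a positive integer. In this generality, part (1) of the next theorem is due to Adamovi\'c and Kontrec \cite{AK2}.

\subsection{Families of finite-dimensional modules}

For $1\le d\le q$ and $t\in\C$, let $V_d(t)$ be the $R(g)$-module with basis $v_0,\dots,v_{d-1}$ given by \eqref{action} with $(a,b)=(d,t)$ and $v_d=0$. It is generated by $v_0$, and by \eqref{xy} its matrix entries are polynomials in $t$.

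\begin{theorem}\label{integer}
Let $k\in\Z$, $k\ge-1$.
\begin{itemize}
\item[(1)] $L[a,b]$ is a $\W_k$-module if and only if $a$ or $b$ lies in $\{1,\dots,q\}$.
\item[(2)] $V_d(t)$ is an $A(\W_k)$-module for all $1\le d\le q$ and all $t\in\C$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{vacuum} and Lemma \ref{top}, the top level of $\psi(\W_k)$ has dimension $q$. So $G^+(-1)^q\vac=0$ in $\W_k$. Since the modes of $G^+$ commute, we get $G^+(z)^q=0$ on every $\W_k$-module, and $E^q=0$ on every top level. By Lemma \ref{top}, the condition in (1) is necessary.

Now let $1\le d\le q$, and suppose that $L[d,b]$ is a $\W_k$-module for some integer $b\ge q$. By Lemmas \ref{top} and \ref{flow}, spectral flow acts by
\[
L[d,b]\to L[K-d,\,K-d+b]\to L[d,\,b+K].
\]
Hence $V_d(b+nK)=L[d,b+nK]_\tp$ is an $A(\W_k)$-module for every $n\ge0$. By Lemma \ref{cont}, $V_d(t)$ is an $A(\W_k)$-module and $L[d,t]$ is a $\W_k$-module for every $t\in\C$.

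Apply this first to $\psi(\W_k)\cong L[q,2q]$. It shows that $L[q,t]$ is a $\W_k$-module for every $t$. Then apply it to $L[d,q]=L[q,d]$ for each $1\le d\le q$. This proves both assertions.
\end{proof}

\subsection{The vertex algebras $\W_{-1}$ and $\W_0$}

\begin{proof}[Proof of Theorem \ref{main}(2)--(4)]
By \eqref{diff}, one of $a,b$ equals $1$ if and only if $g(x,y)=0$, and one of them equals $2$ if and only if $g(x,y)+g(x+1,y)=0$. For $k=-1$ we have $q=1$ and $g(x,y)=2y-3x^2+x$. For $k=0$ we have $q=2$ and
\[
g(x,y)=3(y-x^2+x),\qquad g(x,y)+g(x+1,y)=6(y-x^2).
\]
These two polynomials vanish together only at $(0,0)$. So Theorem \ref{integer}(1) and Lemma \ref{top} give (2) and (3), and show that the modules are ordinary.

For $k=0$, Theorem \ref{integer}(2) shows that $V_2(1)$ is an $A(\W_0)$-module. On this module
\[
Ev_0=v_1,\qquad Ev_1=0,\qquad Xv_0=0,\qquad Xv_1=v_1,\qquad F=Y=0.
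\]
Its only nonzero proper submodule is $\C v_1$, so it is reducible and indecomposable. By (Z2), it is the top level of a $\Z_{\ge0}$-graded $\W_0$-module. This proves (4).
\end{proof}

\begin{remark}
Theorem \ref{integer}(1) in fact lists all irreducible $\Z_{\ge0}$-graded $\W_k$-modules. Let $U$ be the top level of such a module. It is irreducible of at most countable dimension, so $Y$ acts by a scalar $y$. The space $\ker E\subset U$ is nonzero and $X$-stable, and on it \eqref{smith} gives
\[
0=E^qF^q=\prod_{n=1}^q\ \sum_{i=0}^{n-1}g(X-i,y).
\]
The right-hand side is a nonzero polynomial in $X$, so $X$ has an eigenvector $w\in\ker E$. Since $E^qF^qw=0$, the submodule generated by $F^qw$ does not contain $w$, and hence $F^qw=0$. The last nonzero vector $F^nw$ is a highest weight vector.
\end{remark}

\end{document}
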